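\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lint}{\Lambda^{\rm int}}
\newcommand{\Lbdy}{\Lambda^{\rm bdy}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cp}{cap}

\begin{document}
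\title{\bf Random coverage of an arbitrary closed subset\\ of a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a compact Riemannian manifold with boundary, of dimension $d\ge2$, and let $B$ be any closed subset of $A$. Let $R_{n,k}$ be the least radius at which balls around $n$ uniform random points of $A$ cover $B$ at least $k$ times. We give an integral formula that approximates the distribution of $R_{n,k}$ uniformly in $B$. For every infinite $B$ it yields a transformation of $R_{n,k}$ with a Gumbel limit. This solves a problem of Penrose and Yang about sets that touch $\partial A$, and shows that their weak limit theorem needs neither an embedding of $A$ nor any regularity of $B$.

We also find all the limit laws that can arise under affine normalization. They are, up to type, $\exp(-ae^{-x}-(1-a)e^{-x/2})$ with $0\le a\le1$. A limit law exists whenever $A$ is analytic and $B$ is subanalytic, but not for every closed $B$. For a domain $B$ tangent to $\partial A$ we compute the constants, and find a phase transition in the order of contact.
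\end{abstract}

\section{Introduction}

Scatter $n$ independent uniform points over a compact $d$-dimensional space $A$, and let balls of a common radius grow around them. The radius $R_{n,k}$ at which a target $B\subset A$ becomes covered $k$ times is called the {\em $k$-coverage threshold}. Its fluctuations for large $n$ depend on how $B$ sits relative to the boundary of $A$.

When $B$ is a Riemann measurable set of positive volume in the interior of a Euclidean region, $nR_{n,k}^d$ has Gumbel fluctuations, by work of Hall \cite{Hall} and Janson \cite{Janson}. Janson also treated manifolds without boundary. When $B=A$ is a smoothly bounded Euclidean domain, Penrose \cite{P23} showed that the boundary changes the limit law.

These cases were brought together by Penrose and Yang \cite[Theorem 2.1 and Proposition 2.11]{PY}, whose work is the closest to ours. They take $A$ to be a submanifold-with-boundary of a $C^2$ submanifold of $\R^m$. They require $\partial B$ to have zero volume, and the relative boundary of $B\cap\partial A$ to have zero surface measure. Unless $(d,k)=(2,1)$, their limits are non-degenerate only if $B\cap\partial A$ has positive surface measure, or $B$ has positive volume and avoids $\partial A$. They ask for the correct normalization when $B$ touches $\partial A$ in a null set \cite[Remark 2.4]{PY}, and they conjecture that the embedding is unnecessary \cite[Remark 2.9]{PY}. The later paper \cite{P26} has an almost sure upper bound for general compact targets in Euclidean domains, but no limit law for them.

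Here we treat every closed target, in an abstract manifold. We obtain the following.
\begin{itemize}
\item[(i)] A formula for the distribution of $R_{n,k}$, and a transformation giving a non-degenerate limit for every infinite $B$ (Theorems \ref{t:all} and \ref{t:norm}).
\item[(ii)] The complete list of limit laws under affine normalization, and of subsequential limit laws (Theorem \ref{t:class}). For some $B$ no affine normalization works, so the transformation in (i) has to be nonlinear.
\item[(iii)] Theorem 2.1 of \cite{PY} without the embedding or either condition on $B$ (Theorem \ref{t:PY}).
\item[(iv)] A necessary and sufficient condition for contact with $\partial A$ to leave the Hall--Janson limit unchanged, and explicit centring sequences for tangent domains and subanalytic sets (Theorems \ref{t:crit} and \ref{t:touch}).
\end{itemize}
As in \cite[Theorem 2.1]{PY}, $k$ is fixed and the sample is uniform. We do not consider strong laws or rates of convergence.

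Several of the ideas we use are old. That small uncovered regions resemble cells of a Poisson hyperplane process is due to Hall \cite{Hall}; see also \cite{CMP}. Counting such regions by an extreme vertex is a standard device, cf.\ \cite{Janson,PYrate}. Our formula is a rigorous instance of the clumping heuristic of Aldous \cite{Aldous}, and its proof resembles the double sum method of Pickands \cite{Pickands}. The normalized charts are modelled on \cite[Lemma 3.1]{PY}. General targets have been studied in other covering models, without boundary, by Belius \cite{Belius} and by Broman and Mussini \cite{BrM}.

\section{Statement of results}

\subsection{Mathematical framework}\label{s:frame}

Fix integers $d\ge2$ and $k\ge1$. We write $\lambda_d$ for Lebesgue measure, $o$ for the origin, $e_d$ for the last coordinate vector, and $\bB(\xi,r)$ for a closed Euclidean ball. Put $\omega_d:=\lambda_d(\bB(o,1))$ and $\bH:=\R^{d-1}\times[0,\infty)$.

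Let $A$ be a compact $d$-dimensional $C^1$ manifold with (possibly empty) boundary $\partial A$, carrying a continuous Riemannian metric. Fix a finite atlas of charts $\phi_i:V_i\to\bH$, and a continuous partition of unity $(\psi_i)$ with $\supp\psi_i$ a compact subset of $V_i$. Let $G_i(x)$ be the matrix of the metric at $x$ in the $i$th chart. We assume that on compact subsets of the chart, $G_i$ has modulus of continuity $o(1/\log(1/\delta))$ as $\delta\downarrow0$. Any H\"older continuous metric qualifies.

Let $\dist$ be the geodetic distance in $A$. More generally it can be any metric, inducing the same topology, whose ratio to the geodetic distance is $1+o(1/\log(1/\delta))$ uniformly over pairs of points within distance $\delta$. This includes both distances used in \cite{PY}, for which the ratio is $1+O(\delta)$. Let $B(x,r):=\{y\in A:\dist(x,y)\le r\}$, and let $\rho(x):=\dist(x,\partial A)\in[0,\infty]$ be the {\em depth} of $x$. A set is {\em $a$-separated} if its points are more than $a$ apart. Let $v$ be the Riemannian volume, $\tilde v$ the surface measure on $\partial A$, and $f_0:=1/v(A)$.

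Let $X_1,X_2,\ldots$ be independent with law $f_0v$. For nonempty closed $B\subset A$ set
\[
R_{n,k}:=\inf\{r>0:\#\{j\le n:X_j\in B(x,r)\}\ge k\ \ \forall x\in B\},\qquad T_n:=nf_0\omega_dR_{n,k}^d .
\]
Define $R'_{t,k}$ likewise from a Poisson process $\Po_t$ of intensity measure $tf_0v$, and set $T'_t:=tf_0\omega_d(R'_{t,k})^d$. Our formula for the laws of $T_n$ and $T'_t$ has three ingredients.

\medskip\noindent{\em Normalized charts.}
Let $S_i(x)$ be the upper triangular matrix with positive diagonal such that $S_i(x)^TS_i(x)=G_i(x)$. For $x,y\in V_i$ put
\[
\phi_{i,x}(y):=S_i(x)(\phi_i(y)-\phi_i(x)),\qquad \rho_i(x):=S_i(x)_{dd}\,\phi_i(x)_d .
\]
The chart $\phi_{i,x}$ is isometric at $x$, and takes values in $\bH_{i,x}:=\{\xi\in\R^d:\xi_d\ge-\rho_i(x)\}$. We write $\phi_{i,x}(D)$ for $\phi_{i,x}(D\cap V_i)$.

\medskip\noindent{\em Cells.}
For $s\in[0,1]$ let $\sigma_s$ be surface measure on the cap $\{u\in\bS^{d-1}:u_d\ge-s\}$. Let $\chi_s$ be a Poisson process on $\bS^{d-1}\times(0,\infty)$ with intensity $\sigma_s\otimes\lambda_1$. For $\chi\subset\bS^{d-1}\times\R$ put
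\[
Z(\chi):=\{\xi\in\R^d:\langle\xi,u\rangle\le a\ \ \forall(u,a)\in\chi\}.
\]
Let $\pos(\cdot)$ denote the set of linear combinations with strictly positive coefficients. Define a finite measure on closed convex sets by
\begin{equation}\label{e:Q}
\bQ_s(\cdot):=\frac1{d!}\int_{\{e_d\in\pos(u_1,\ldots,u_d)\}}|\det(u_1,\ldots,u_d)|\;\Pr\big[Z(\chi_s\cup\{(u_j,0):j\le d\})\in\cdot\,\big]\,\sigma_s^{\otimes d}(du).
\end{equation}
It describes a Poisson cell seen from its top vertex. Put $Q_s(F):=\bQ_s\{K:K\cap F\ne\emptyset\}$.

\medskip\noindent{\em Weights.}
For $s\in[0,\infty]$ let $h(s)$ be the fraction of the volume of $\bB(o,1)$ that lies in $\{\xi_d\ge-s\}$. For $s\in[0,1]$ let $\theta(s)$ be the corresponding fraction of the surface area. Thus $\theta$ is an increasing homeomorphism from $[0,1]$ to $[\frac12,1]$. Let $p(a):=e^{-a}a^{k-1}/(k-1)!$. Given $t,L>0$, set
\begin{equation}\label{e:par}
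r=r(t,L):=\Big(\frac{L}{tf_0\omega_d}\Big)^{1/d},\quad \eps:=\frac{\omega_dr}{L}=\frac{1}{tf_0r^{d-1}},\quad s(z):=\frac{\rho(z)}r\wedge1,\quad w(z):=p(Lh(s(z))).
\end{equation}

\medskip
With this notation, define
\begin{align}
J(z,B)&:=\sum_i\psi_i(z)\,Q_{s(z)}\big(\eps^{-1}\phi_{i,z}(B\cap B(z,r))\big),\label{e:J}\\
\Lambda_t(L,B)&:=\eps^{-d}\int_Aw(z)J(z,B)\,v(dz).\label{e:Lam}
\end{align}

\subsection{Main results}

Our first result makes no assumption on the closed set $B$, which may even vary with $n$.

\begin{theo}\label{t:all}
Suppose $L_t\to\infty$ and $L_t=O(\log t)$. Then, with suprema over all nonempty closed $B\subset A$,
\[
\lim_{n\to\infty}\sup_B\big|\Pr[T_n\le L_n]-e^{-\Lambda_n(L_n,B)}\big|=\lim_{t\to\infty}\sup_B\big|\Pr[T'_t\le L_t]-e^{-\Lambda_t(L_t,B)}\big|=0 .
\]
\end{theo}

Now fix an infinite closed set $B$. (For finite $B$ the problem is elementary: $T_n$ converges in law, without centring, to a maximum of independent Gamma variables.) Put
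\[
b_n:=\sup\{L\in[1,3\log n]:\Lambda_n(L,B)\ge1\}.
\]
Taking $(t,L)=(n,b_n)$, let $\pi_n$ be the law of $\theta(s(z))$ when $z$ has density proportional to $w(z)J(z,B)$. For a probability measure $\pi$ on $[\frac12,1]$, define the distribution function
\[
H_\pi(x):=\exp\Big(-\int e^{-\vartheta x}\,\pi(d\vartheta)\Big),\qquad x\in\R .
\]

\begin{theo}\label{t:norm}
Let $B\subset A$ be closed and infinite. Then $b_n\to\infty$, and
\begin{equation}\label{e:norm}
\lim_{n\to\infty}\sup_{x\in\R}\big|\Pr[T_n-b_n\le x]-H_{\pi_n}(x)\big|=0 .
\end{equation}
Moreover,
\begin{equation}\label{e:gumbel}
\lim_{n\to\infty}\Pr[-\log\Lambda_n(T_n,B)\le x]=\exp(-e^{-x}),\qquad x\in\R.
\end{equation}
Both statements also hold with $T'_t$ in place of $T_n$, where $n=\lfloor t\rfloor$.
\end{theo}

\begin{remk}
Equation \eqref{e:gumbel} answers the question in \cite[Remark 2.4]{PY}. By \eqref{e:norm}, $T_n-b_n$ is always tight, and each of its subsequential limit laws is some $H_\pi$. If $B$ avoids $\partial A$, then $\pi_n$ is eventually the point mass at $1$, so $T_n-b_n$ is asymptotically standard Gumbel.
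\end{remk}

The measure $\pi_n$ records the depths at which coverage is likely to fail. The next result says that any mixture of depths can matter along a subsequence, but only the two extreme depths can matter persistently. For $a\in[0,1]$ put $H^{(a)}(x):=\exp(-ae^{-x}-(1-a)e^{-x/2})$.

\begin{theo}\label{t:class}
{\rm(a)} Let $B\subset A$ be closed and infinite. For every $\tau\in(0,\frac14)$,
\begin{equation}\label{e:logav}
\lim_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac1n\,\pi_n([\tfrac12+\tau,1-\tau])=0 .
\end{equation}
If $T_n$ or $R_{n,k}$ has a non-degenerate limit law under some increasing affine normalization, then that law is of the same type as $H^{(a)}$ for some $a\in[0,1]$.

{\rm(b)} Suppose $\partial A\ne\emptyset$. For each $a\in[0,1]$ there is an infinite closed $B\subset A$ for which $T_n-b_n$ converges in law to $H^{(a)}$.

{\rm(c)} Suppose $\partial A\ne\emptyset$. There is a countable closed $B\subset A$ such that, for every probability measure $\pi$ on $[\frac12,1]$, $H_\pi$ is a subsequential limit law of $T_n-b_n$. For this $B$, no affine normalization of $T_n$ or $R_{n,k}$ has a non-degenerate limit law.
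\end{theo}

\begin{remk}
For $0<a<1$, $H^{(a)}$ is a two-component extreme value distribution (see \cite{PH}). In \cite{P23,PY} it arises only for $(d,k)=(2,1)$. By (b), it occurs for all $d$ and $k$.
\end{remk}

\subsection{Explicit limits for sets that meet the boundary}

For $\alpha,\beta\ge0$ define
\[
a_n(\alpha,\beta):=\frac\alpha d\log(nf_0)+\big(\alpha(1-1/d)+\beta+k-1\big)\log\log n .
\]
For $\alpha>0$ and $\vartheta\in\{\frac12,1\}$ set
\begin{gather*}
\gamma(\alpha,\beta,\vartheta):=\frac{(\alpha/d)^{k-1}}{d^\beta(k-1)!}\Big(\frac{\alpha}{d\vartheta\omega_d}\Big)^{\alpha(1-1/d)},\\
c_d:=2^{-d}\omega_{d-1}^d\omega_d^{2-d},\qquad c_{d,k}:=4^{1-d}\omega_{d-1}^d\,\gamma(d-1,0,\tfrac12).
\end{gather*}
By the identity $d!\,\omega_d\omega_{d-1}=2^d\pi^{d-1}$, these $c_d$ and $c_{d,k}$ are the constants of the same names in \cite{PY}.

\begin{theo}\label{t:PY}
For every nonempty closed $B\subset A$ and every $\zeta\in\R$,
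\begin{multline*}
\lim_{n\to\infty}\Pr\Big[\frac{T_n}2-\frac{d-1}d\log(nf_0)-\Big(d+k-3+\frac1d\Big)\log\log n\le\zeta\Big]\\
=\exp\big(-\one_{\{d=2,\,k=1\}}v(B)e^{-2\zeta}-c_{d,k}\tilde v(B\cap\partial A)e^{-\zeta}\big).
\end{multline*}
The same holds for $T'_t$, with $t$ in place of $n$.
\end{theo}

When $\tilde v(B\cap\partial A)=0$, the relevant measure of contact is
\[
\Phi(\delta):=v(\{z\in A:\rho(z)\le\delta,\ \dist(z,B)\le\delta\}).
\]

\begin{theo}\label{t:crit}
Let $B\subset A$ be closed with $v(B)>0$. The Hall--Janson limit
\[
\lim_{n\to\infty}\Pr[T_n-a_n(d,0)\le x]=\exp\big(-c_dv(B)e^{-x}/(k-1)!\big),\qquad x\in\R,
\]
holds if and only if $\Phi(\delta)=o\big(\delta^{d/2}(\log(1/\delta))^{(1-k)/2}\big)$ as $\delta\downarrow0$.
\end{theo}

Call $B$ a {\em tangent domain} if, near each point of $B\cap\partial A$ and in each chart $\phi_i$ containing that point, $B$ has the form $\{(y,a)\in\R^{d-1}\times\R:a\ge g(y)\}$ for some $C^1$ function $g\ge0$. Put $\Psi(\delta):=v(\{z\in B:\rho(z)\le\delta\})$.

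\begin{theo}\label{t:touch}
Let $B\subset A$ be closed with $B\cap\partial A\ne\emptyset$. In cases {\rm(a)} and {\rm(b)} below, for all $x\in\R$,
\begin{multline}\label{e:three}
\lim_{n\to\infty}\Pr\big[T_n-\max(a_n(j,0),2a_n(\alpha,\beta))\le x\big]\\
=\begin{cases}\exp(-C_1e^{-x})&\text{if }2\alpha<j,\\
\exp(-C_1e^{-x}-C_0e^{-x/2})&\text{if }2\alpha=j,\ \beta=0,\ k=1,\\
\exp(-C_0e^{-x/2})&\text{otherwise.}\end{cases}
\end{multline}

{\rm(a)} $B$ is a tangent domain, and $\Psi(\delta)\sim\mu\,\delta^{d-\alpha}(\log(1/\delta))^\beta$ as $\delta\downarrow0$, with $\mu>0$, $0<\alpha\le d-1$ and $\beta\ge0$. Here $j=d$, and
\[
C_1=c_dv(B)/(k-1)!,\qquad C_0=4^{1-d}\omega_{d-1}^{\alpha+1}\,\Gamma(d-\alpha+1)\,\gamma(\alpha,\beta,\tfrac12)\,\mu .
\]

{\rm(b)} $A$ is a compact domain with analytic boundary in a real analytic Riemannian manifold, and $B$ is subanalytic of dimension $j\ge1$. In this case there exist a rational $\alpha\in[0,d-1]$ and an integer $\beta\ge0$ with $\Phi(\delta)\asymp\delta^{d-\alpha}(\log(1/\delta))^\beta$, and \eqref{e:three} holds for some $C_0,C_1\in(0,\infty)$.
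\end{theo}

By Theorem \ref{t:norm}, the last two results also hold for Poisson samples.

\begin{remk}
Let $d\ge3$. Suppose a tangent domain touches $\partial A$ at a single point, and that the gap between the two boundaries at distance $y$ from this point is asymptotic to $y^m$, where $m>1$. Then $\alpha=(d-1)(1-1/m)$ and $\beta=0$, so the boundary takes over at $m=2(d-1)/(d-2)$. For $d=3$, $k=1$ and the critical order $m=4$, we have $\mu=2\pi/3$ and
\[
\Pr[T_n-\log(nf_0)-2\log\log n\le x]\to\exp\Big(-\frac{3\pi^2}{32}v(B)e^{-x}-\frac{3\pi^3}{128}e^{-x/2}\Big).
\]
\end{remk}

\subsection{Overview of proofs}

There are two small lengths: the radius $r$, and the much smaller width $\eps$ of a typical uncovered region. At scale $\eps$ the covering balls look like half-spaces. At depth $sr$ their directions are confined to the cap that carries $\sigma_s$. Thus \eqref{e:Lam} should be the mean number of uncovered regions meeting $B$, each counted at its deepest point $z$.

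Section \ref{s:local} sets up this local picture. In Section \ref{s:all} we use compactness in the Hausdorff metric to show that $\Lambda$ approximates the probability of failing to cover any set of diameter $O(\eps)$, whatever its shape. We then cut $B$ into such sets and apply the Chen--Stein method.

In Section \ref{s:class} we linearize in $L$ to get Theorem \ref{t:norm}. For \eqref{e:logav}, we show that whenever an intermediate depth matters, the critical value of $L$ drops by a fixed factor over a bounded range of scales. Since it tends to infinity and can only rise slowly, such scales must be rare. Section \ref{s:explicit} evaluates $\Lambda$.

Throughout, $c$ and $C$ denote positive finite constants that may change from line to line, $\asymp$ means equality up to such constants, and $(1\pm\eta)b$ is the interval $[(1-\eta)b,(1+\eta)b]$.

\section{Local Euclidean approximation}\label{s:local}

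\begin{lemm}[Flattening]\label{l:flat}
There is a function $\eta=\eta(r)=o(1/\log(1/r))$ such that the following hold for all small $r$, all $i$ and all $x\in\supp\psi_i$, with $\phi:=\phi_{i,x}$.

{\rm(a)} We have $\bB(o,8r)\cap\bH_{i,x}\subset\phi(B(x,9r))$ and $B(x,9r)\subset V_i$. On $B(x,9r)$, the map $\phi$ changes distances and volumes by factors in $(1\pm\eta)$.

{\rm(b)} If $y\in B(x,5r)$ then $\rho(y)\wedge r\in(1\pm\eta)\big((\rho_i(x)+\phi(y)_d)\wedge r\big)$.

{\rm(c)} If $y\in B(x,5r)$ and $r_1\le2r$, the symmetric difference of $\phi(B(y,r_1))$ and $\bB(\phi(y),r_1)\cap\bH_{i,x}$ has Lebesgue measure at most $\eta r^d$.
\end{lemm}

\begin{proof}
By compactness of $\supp\psi_i$, for small $r$ the convex set $\bB(o,99r)\cap\bH_{i,x}$ lies in $\phi(V_i)$. On this set, the matrix of the metric in the chart $\phi$ differs from the identity by $o(1/\log(1/r))$, uniformly in $x$. The same relative error therefore applies to volumes and to lengths of curves in the set. Two points of $\bB(o,20r)\cap\bH_{i,x}$ are joined by a segment in the set, and any curve between them that leaves the set is longer. With our assumption on $\dist$, this gives (a).

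The chart identifies $\partial A$ with $\partial\bH_{i,x}$, and $\rho_i(x)+\phi(y)_d$ is the distance from $\phi(y)$ to $\partial\bH_{i,x}$. If either this distance or $\rho(y)$ is less than $r$, then it is attained at a point where (a) applies. This gives (b). Finally, (a) traps $\phi(B(y,r_1))$ between the intersections of $\bH_{i,x}$ with two balls centred at $\phi(y)$ of radii $(1+O(\eta))r_1$. After enlarging $\eta$ we obtain (c).
\end{proof}

In particular $v(B(x,a))\asymp a^d$, uniformly for $x\in A$ and $0<a\le1$. Hence an $a$-separated set has at most $Cm^d$ points in any ball of radius $ma$, for $m\ge1$. We use these facts freely.

We turn to the cells. Put $\kappa(s):=\omega_{d-1}(1-s^2)^{(d-1)/2}$ for $s\in[0,1]$. Then $\omega_dh'(s)=\kappa(s\wedge1)$, so $h$ is concave and $C^1$. By the divergence theorem, $\int u\,\sigma_s(du)=\kappa(s)e_d$. Write $|\sigma_s|\le d\omega_d$ and $q(s)$ for the total masses of $\sigma_s$ and $\bQ_s$.

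For $\bQ_s$-almost every $K$, the set $K$ is locally polyhedral and agrees near $o$ with the simplicial cone $\{\xi:\langle\xi,u_j\rangle\le0\ \forall j\le d\}$. Since $e_d\in\pos(u_1,\ldots,u_d)$,
\begin{equation}\label{e:cone}
K\subset\{\xi:\xi_d\le-\tau(K)\|\xi\|\}\quad\text{for some }\tau(K)>0 .
\end{equation}
If $s=0$, all the normals have positive last coordinate, so $-ae_d$ is interior to $K$ for every $a>0$. Only the points of $\chi_s$ with $a\le M$ affect $K\cap\bB(o,M)$, and $\sigma_s$ is continuous in total variation. Hence for fixed $M$,
\begin{equation}\label{e:conts}
\sup_{F\subset\bB(o,M)}|Q_{s'}(F)-Q_s(F)|\to0\qquad\text{as }s'\to s .
\end{equation}
If $K$ meets $\bB(\xi,M)$, then $\chi_s$ has no point with $a<\langle\xi,u\rangle-M$. Therefore
\begin{equation}\label{e:Qtail}
Q_s(\bB(\xi,M))\le C_M\exp\Big(-\int\langle\xi,u\rangle^+\sigma_s(du)\Big).
\end{equation}
For nonempty compact $F\subset\R^d$ define
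\[
W_s(F):=\int\max_{\xi\in F}\langle\xi,u\rangle\,\sigma_s(du),\qquad
\cp_s(F):=\int_{\R^d}e^{-\kappa(s)\zeta_d}\,Q_s(F-\zeta)\,d\zeta .
\]

\begin{lemm}[Capacity of the limiting model]\label{l:cap}
Let $s\in[0,1]$ and let $F\subset\R^d$ be nonempty and compact.

{\rm(a)} If $F$ is finite, then $\cp_s(F)=\sum_{\emptyset\ne G\subset F}(-1)^{\#G-1}e^{-W_s(G)}$.

{\rm(b)} For $\delta>0$, $\cp_s(F+\bB(o,\delta))\le e^{\delta|\sigma_s|}\cp_s(F)<\infty$.

{\rm(c)} For Lebesgue-almost every $\zeta$, we have $Q_{s_m}(F_m)\to Q_s(F-\zeta)$ whenever $s_m\to s$ and the compact sets $F_m$ tend to $F-\zeta$ in the Hausdorff metric.
\end{lemm}

\begin{proof}
Let $\chi^b:=\{(u,a-b):(u,a)\in\chi_s\}$. We claim that if $F\subset\bB(o,b_0)$, then
\begin{equation}\label{e:caprep}
\cp_s(F)=e^{b_0|\sigma_s|}\,\Pr[Z(\chi^{b_0})\cap F\ne\emptyset].
\end{equation}

Almost surely, $e_d$ is a positive combination of some $d$ independent normals of $\chi^b$. So if $Z(\chi^b)$ is nonempty, $\xi_d$ attains a maximum on it. Also, almost surely no $d+1$ of the hyperplanes meet, and no $d-1$ of the normals have $e_d$ in their span. By Farkas' lemma, a maximizer thus lies on exactly $d$ hyperplanes, whose normals satisfy $e_d\in\pos(u_1,\ldots,u_d)$. Conversely, any point of $Z(\chi^b)$ with this property is the unique maximizer. Call it the top of $Z(\chi^b)$.

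Let $b\ge b_0$. We sum over the $d$-subsets of $\chi^b$ by the multivariate Mecke formula \cite[Theorem 4.4]{LP}, and substitute $a_j=\langle\zeta,u_j\rangle$, which has Jacobian $|\det(u_1,\ldots,u_d)|$. For $\|\zeta\|\le b$, the event $\{\zeta\in Z(\chi^b)\}$ has probability $e^{-b|\sigma_s|-\kappa(s)\zeta_d}$. Given this event, $\{(u,a-\langle\zeta,u\rangle):(u,a)\in\chi^b\}$ is distributed as $\chi_s$. Hence
\[
e^{b|\sigma_s|}\,\Pr[Z(\chi^b)\text{ meets }F\text{ and has its top in }\bB(o,b)]=\int_{\bB(o,b)}e^{-\kappa(s)\zeta_d}Q_s(F-\zeta)\,d\zeta .
\]
If $Z(\chi^b)$ meets $F$, then $\chi^b$ has no point with $a<-b_0$. So the left side equals $e^{b_0|\sigma_s|}$ times the probability that $Z(\chi^{b_0})$ meets $F$ and has its top in $\bB(o,b)$. Letting $b\to\infty$ gives \eqref{e:caprep}.

Since $e^{b_0|\sigma_s|}\Pr[G\subset Z(\chi^{b_0})]=e^{-W_s(G)}$, part (a) follows by inclusion--exclusion. If $Z(\chi^{b_0+\delta})$ meets $F+\bB(o,\delta)$ then $Z(\chi^{b_0})$ meets $F$, and (b) follows.

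For (c), let $Q_s^\circ(F)$ be the $\bQ_s$-measure of those $K$ whose interior meets $F$. Let $F_0\subset F$ be finite with $F\subset F_0+\bB(o,\delta)$. Since $\partial K$ is Lebesgue-null, Fubini's theorem and (b) give
\[
\int e^{-\kappa(s)\zeta_d}Q_s^\circ(F-\zeta)\,d\zeta\ge\cp_s(F_0)\ge e^{-\delta|\sigma_s|}\cp_s(F).
\]
As $\delta$ is arbitrary, $Q^\circ_s(F-\zeta)=Q_s(F-\zeta)$ for almost every $\zeta$. For such $\zeta$, almost every $K$ either misses $F-\zeta$ or meets it in an interior point of $K$. Thus $Q_s(F_m)\to Q_s(F-\zeta)$, and \eqref{e:conts} completes the proof.
\end{proof}

\begin{lemm}[Two total masses]\label{l:q}
We have $q(1)=2^{-d}\omega_d\omega_{d-1}^d$ and $q(0)=4^{1-d}\omega_{d-1}^{d+1}$.
\end{lemm}

\begin{proof}
We use the volume formula for zonoids \cite[Section 5.3]{Sch}. For a compactly supported finite measure $\nu$ on $\R^m$, it says that $\frac1{m!}\int|\det|\,d\nu^{\otimes m}$ is the volume of the convex body with support function $e\mapsto\int\langle u,e\rangle^+\nu(du)$. For $\nu=\sigma_1$ this body is a ball of radius $\omega_{d-1}$. Almost everywhere, exactly one of the $2^d$ choices of signs gives $e_d\in\pos(\pm u_1,\ldots,\pm u_d)$. This yields $q(1)$.

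For $s=0$, let $u'$ be the projection of $u$ on $\R^{d-1}$. Almost everywhere, $e_d\in\pos(u_1,\ldots,u_d)$ is equivalent to $-u'_d\in\pos(u'_1,\ldots,u'_{d-1})$. When this holds, Cramer's rule gives
\[
|\det(u_1,\ldots,u_d)|=\sum_j\langle u_j,e_d\rangle\,|\det((u'_l)_{l\ne j})| .
\]
The $d$ terms contribute equally to \eqref{e:Q}. Averaging over the signs of $u'_1,\ldots,u'_{d-1}$, we get
\[
q(0)=\frac{2^{1-d}\kappa(0)}{(d-1)!}\int|\det(u'_1,\ldots,u'_{d-1})|\,d\sigma_0^{\otimes(d-1)}=2^{1-d}\omega_{d-1}^2(\omega_{d-1}/2)^{d-1},
\]
since the relevant zonoid is now a $(d-1)$-dimensional ball of radius $\omega_{d-1}/2$.
\end{proof}

\section{Proof of Theorem \ref{t:all}}\label{s:all}

In this section $t\to\infty$, $L\to\infty$ and $L=O(\log t)$, and we use the notation \eqref{e:par}. Then $L\eta(r)\to0$. By Lemma \ref{l:flat}, the mean number of points of $\Po_t$ in a union or intersection of boundedly many nearby balls of radius at most $2r$ can therefore be computed in $\bH_{i,x}$, with error $o(1)$. Also $(\log p)'\to-1$ uniformly on $[L/2,\infty)$. So by Lemma \ref{l:flat}(b), uniformly for $x\in\supp\psi_i$ and $y\in B(x,5r)$,
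\begin{equation}\label{e:w}
w(y)=(1+o(1))\,p\Big(Lh\Big(\frac{\rho_i(x)+\phi_{i,x}(y)_d}r\Big)\Big).
\end{equation}
Let $U_a:=\{x\in A:\#(\Po_t\cap B(x,a))<k\}$. Then $\{T'_t\le L\}=\{B\cap U_r=\emptyset\}$. By the triangle inequality,
\begin{equation}\label{e:tri}
B(x,\delta)\cap U_r\ne\emptyset\quad\Longrightarrow\quad x\in U_{r-\delta}.
\end{equation}

It is useful to allow some slack in the factor $J$. Let $t'\sim t$ and $L'\sim L$, and define $r',\eps',s',J'$ from $(t',L')$. Write $J'=\sum_i\psi_iJ'_i$ as in \eqref{e:J}, and put
\[
\Lambda^*(D):=\eps^{-d}\int_Aw(z)J'(z,D)\,v(dz).
\]
This is monotone and subadditive in $D$. It equals $\Lambda_t(L,D)$ when $(t',L')=(t,L)$.

\begin{prop}\label{p:main}
We have $\Pr[B\cap U_r=\emptyset]-e^{-\Lambda^*(B)}\to0$, uniformly over nonempty closed $B\subset A$.
\end{prop}

The proof needs three lemmas. All inequalities in them are for $t$ large enough.

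\begin{lemm}[Decay away from the target]\label{l:decay}
Fix $M\ge1$. For all $x\in A$, compact $D\subset B(x,M\eps)$ and $z\in\supp\psi_i$,
\[
w(z)J'_i(z,D)\le C_M\,w(x)\,e^{-c\dist(z,x)/\eps}.
\]
\end{lemm}

\begin{proof}
We may assume $J'_i(z,D)>0$, so that $\dist(z,x)\le2r$. Put $\xi:=\phi_{i,z}(x)/\eps'$. Then $\|\xi\|\ge\dist(z,x)/(2\eps)$ and $J'_i(z,D)\le Q_{s'(z)}(\bB(\xi,2M))$. By \eqref{e:cone}, $\xi_d\le2M$. So \eqref{e:w}, with base point $z$, gives $w(z)\le C_Mw(x)$.

If $s(z)\ge\frac12$ then $s'(z)\ge\frac14$. Since $\int\langle\xi,u\rangle^+\sigma_{1/4}(du)\ge c\|\xi\|$, the result follows from \eqref{e:Qtail}.

Suppose $s(z)<\frac12$. Since $h'\ge c$ on $[0,\frac34]$, \eqref{e:w} now gives $w(z)\le C_Mw(x)e^{-c|\xi_d|}$. The function $c|\xi_d|+\int\langle\xi,u\rangle^+\sigma_0(du)$ is continuous, positively homogeneous and nonzero for $\xi\ne o$. It is therefore at least a constant multiple of $\|\xi\|$, and again \eqref{e:Qtail} gives the result.
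\end{proof}

\begin{lemm}[One and two uncovered points]\label{l:pair}
For all $x,y\in A$ with $\dist(x,y)\le3r$,
\[
\Pr[x\in U_{r-\eps}]\le Cw(x),\qquad\Pr[x,y\in U_{r-\eps}]\le C(w(x)+w(y))\,e^{-c\dist(x,y)/\eps}.
\]
\end{lemm}

\begin{proof}
Put $r_1:=r-\eps$. The mean number of points in $B(x,r_1)$ is $Lh(s(x))+O(1)$, which gives the first bound.

Let $\xi,\xi'$ be the images of $x,y$ in a normalized chart at one of them. After interchanging the names of the points if necessary, $\xi'_d\ge\xi_d$. Let $\Delta:=\|\xi'-\xi\|\le4r$, which we may assume is positive. The unit vectors $u$ with $u_d\ge0$ and $\langle u,\xi'-\xi\rangle\ge\Delta/2$ have surface measure at least $c$. For such $u$ and $r_1-\Delta/8\le a\le r_1$, the point $\xi'+au$ lies in the half-space and in $\bB(\xi',r_1)$. Its distance from $\xi$ is at least $a+\Delta/2>r_1$. Hence the mean number of points in $B(y,r_1)\setminus B(x,r_1)$ is at least $c\Delta/\eps-o(1)$. The event that this set has fewer than $k$ points has probability at most $Ce^{-c\Delta/\eps}$, and is independent of $\{x\in U_{r_1}\}$.
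\end{proof}

\begin{lemm}[Covering a small set]\label{l:small}
Fix $M\ge1$. Uniformly over $x\in A$ and compact $D\subset B(x,M\eps)$,
\[
\Pr[D\cap U_r\ne\emptyset]=\Lambda^*(D)+o(w(x)),\qquad\Lambda^*(\{x\})=(1+o(1))w(x).
\]
\end{lemm}

\begin{proof}
Take any sequence of triples $(t,x,D)$ with $t\to\infty$ and $D\ne\emptyset$. Passing to a subsequence, assume that $s(x)\to s$ and $\psi_i(x)\to\psi_i^*$ for each $i$. Assume also that $\eps^{-1}\phi_{i,x}(D)\to F_i$ in the Hausdorff metric whenever $\psi_i^*>0$. Since $\sum_i\psi_i^*=1$ and $\cp_s(\{o\})=1$, it suffices to prove that
\begin{align}
\Pr[D\cap U_r\ne\emptyset]/w(x)&\to\cp_s(F_i)\quad\text{for each $i$ with }\psi_i^*>0,\label{e:loc1}\\
\Lambda^*(D)/w(x)&\to\textstyle\sum_{i:\psi_i^*>0}\psi_i^*\cp_s(F_i).\label{e:loc2}
\end{align}

Fix $i$ with $\psi^*_i>0$, and fix $\delta\ge0$. Let $G=\{\xi^1,\ldots,\xi^m\}\subset F_i$, and choose $y_l\in D$ with $\phi_{i,x}(y_l)/\eps\to\xi^l$. The union of the balls $\bB(\phi_{i,x}(y_l),r-\delta\eps)$ is star-shaped about $o$, with radial function
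\[
r+\eps\big(\max_l\langle\xi^l,u\rangle-\delta+o(1)\big),\qquad u\in\bS^{d-1}.
\]
A point at distance $r+O(\eps)$ in direction $u$ eventually lies in $\bH_{i,x}$ if $u_d>-s$, and outside it if $u_d<-s$. Integrate in polar coordinates, using $tf_0r^{d-1}\eps=1$ and bounded convergence. We find that the mean number of points of $\Po_t$ in $\bigcup_lB(y_l,r-\delta\eps)$ is
\[
m_\cup=Lh(s(x))+W_s(G)-\delta|\sigma_s|+o(1).
\]
The mean number in the intersection of these balls is $m_\cap=m_\cup-O(1)$.

All the $y_l$ lie in $U_{r-\delta\eps}$ if the intersection holds exactly $k-1$ points and the rest of the union holds none. The only other way this can happen is with at most $k-2$ points in the intersection, which has probability $O(w(x)/L)$. Therefore
\[
\frac{\Pr[y_1,\ldots,y_m\in U_{r-\delta\eps}]}{w(x)}=\frac{e^{-m_\cup}m_\cap^{k-1}}{(k-1)!\,w(x)}+o(1)\to e^{\delta|\sigma_s|-W_s(G)}.
\]
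By inclusion--exclusion and Lemma \ref{l:cap}(a), the probability that some $y_l$ lies in $U_{r-\delta\eps}$ is $(e^{\delta|\sigma_s|}\cp_s(G)+o(1))w(x)$.

Now let $\delta>0$ and choose $G$ with $F_i\subset G+\bB(o,\delta/2)$. Eventually $D\subset\bigcup_lB(y_l,\delta\eps)$. By \eqref{e:tri}, all limit points of the left side of \eqref{e:loc1} lie between $\cp_s(G)$ and $e^{\delta|\sigma_s|}\cp_s(G)$. So does $\cp_s(F_i)$, by Lemma \ref{l:cap}(b). Letting $\delta\downarrow0$ proves \eqref{e:loc1}.

For \eqref{e:loc2}, note that only $z\in B(x,2r)$ contribute to $\Lambda^*(D)$, and that $\psi_i(z)\to\psi_i^*$ uniformly on this ball. By Lemma \ref{l:decay}, the terms with $\psi_i^*=0$ are $o(w(x))$. In each other term, substitute $\phi_{i,x}(z)=\eps\zeta$, taking the integrand to be zero if there is no such $z$. We have
\[
\phi_{i,z}(y)=S_i(z)S_i(x)^{-1}(\phi_{i,x}(y)-\eps\zeta).
\]
So for fixed $\zeta$ we have $\phi_{i,z}(D\cap B(z,r'))/\eps'\to F_i-\zeta$ and $s'(z)\to s$. By \eqref{e:w}, also $w(z)/w(x)\to e^{-\kappa(s)\zeta_d}$. If $\zeta_d>\min_{\xi\in F_i}\xi_d$, then $\eps\zeta\in\bH_{i,x}$ eventually, so $z$ exists. If $\zeta_d<\min_{\xi\in F_i}\xi_d$, then by \eqref{e:cone} the integrand is eventually zero and $Q_s(F_i-\zeta)=0$. Thus \eqref{e:loc2} follows from Lemma \ref{l:cap}(c) by dominated convergence, with Lemma \ref{l:decay} supplying the dominating function.
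\end{proof}

By Lemmas \ref{l:decay} and \ref{l:small}, there is a constant $M_0$ such that the points $z\in B(x,M_0\eps)$ contribute at least $w(x)/2$ to $\Lambda^*(\{x\})$. As $x$ ranges over an $\eps$-separated set $N$, these balls have bounded overlap. Hence
\begin{equation}\label{e:lower}
\Lambda^*(N)\ge\eps^{-d}\int_{\{\dist(z,N)\le M_0\eps\}}w(z)J'(z,N)\,v(dz)\ge c\sum_{x\in N}w(x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $\{x_1,\ldots,x_m\}$ be a maximal $\eps$-separated subset of $B$. The sets $D_j:=B\cap B(x_j,\eps)$ cover $B$. Put $\Sigma:=\sum_jw(x_j)$. By \eqref{e:lower} and Lemma \ref{l:decay}, $\Lambda^*(B)\asymp\Sigma$.

Fix a large $M$. Below, $c$ and $C$ do not depend on $M$ or $B$. Let $E_j$ be the union of the sets $D_l$ with $l<j$ and $\dist(x_l,x_j)\le M\eps$. Put
\[
I_j:=\one\{U_r\cap D_j\ne\emptyset,\ U_r\cap E_j=\emptyset\},\qquad\lambda:=\sum_j\E I_j .
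\]
By considering the first $D_j$ to meet $U_r$, we see that $\sum_jI_j=0$ if and only if $B\cap U_r=\emptyset$. By Lemma \ref{l:small},
\begin{equation}\label{e:mean}
\lambda=\sum_j\big(\Lambda^*(D_j\cup E_j)-\Lambda^*(E_j)\big)+o(\Sigma).
\end{equation}

Give the triples $(i,z,K)$ the measure $\eps^{-d}\psi_i(z)w(z)\bQ_{s'(z)}(dK)v(dz)$, and attach to each triple the set $\hat K:=\{y\in B(z,r'):\phi_{i,z}(y)\in\eps'K\}$. Then $\Lambda^*(D)$ is the measure of $\{\hat K\cap D\ne\emptyset\}$. The sum in \eqref{e:mean} is the integral of the number of $j$ such that $\hat K$ meets $D_j$ but not $E_j$. This number is positive exactly when $\hat K$ meets $B$. The points $x_j$ that it counts are $M\eps$-separated, so at most one of them is within $M\eps/2$ of $z$. By Lemma \ref{l:decay}, the sum therefore exceeds $\Lambda^*(B)$ by an amount between $0$ and
\[
\sum_j\eps^{-d}\int_{\{\dist(z,x_j)>M\eps/2\}}w(z)J'(z,D_j)\,v(dz)\le Ce^{-cM}\Sigma .
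\]
Thus $|\lambda/\Lambda^*(B)-1|\le Ce^{-cM}+o(1)$, and $\lambda\ge c\Sigma$.

Write $l\sim j$ if $\dist(x_l,x_j)\le3r$. The variable $I_j$ is determined by the points of $\Po_t$ in $B(x_j,r+(M+1)\eps)$, so it is independent of $(I_l)_{l\not\sim j}$. For such indicators, \cite[Theorem 1]{AGG} gives
\[
\Big|\Pr\Big[\sum_jI_j=0\Big]-e^{-\lambda}\Big|\le\frac1\lambda\Big(\sum_j\sum_{l\sim j}\E I_j\,\E I_l+\sum_j\sum_{l\sim j,\,l\ne j}\E[I_jI_l]\Big).
\]
By \eqref{e:tri} and Lemma \ref{l:pair}, $\E I_j\le Cw(x_j)\le Cp(L/2)$. Each $j$ has at most $CL^d$ neighbours. So the first double sum is at most $CL^dp(L/2)\Sigma=o(\Sigma)$. In the second, $I_jI_l=0$ when $\dist(x_j,x_l)\le M\eps$. By \eqref{e:tri} and Lemma \ref{l:pair}, the remaining terms add up to at most $Ce^{-cM}\Sigma$.

Since $|e^{-a}-e^{-b}|\le|\log(a/b)|$ for $a,b>0$, we conclude that
\[
\big|\Pr[B\cap U_r=\emptyset]-e^{-\Lambda^*(B)}\big|\le Ce^{-cM}+o(1),
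\]
uniformly in $B$. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
The Poisson statement is Proposition \ref{p:main} with $(t',L')=(t,L)$. For the other, take $t=n\pm n^{3/4}$, $L=L_nt/n$ and $(t',L')=(n,L_n)$. Then $r=r'$. Also $L-L_n\to0$, so $\Lambda^*(B)\sim\Lambda_n(L_n,B)$ uniformly in $B$. With probability tending to one, the two Poisson sample sizes lie on opposite sides of $n$. Since adding points can only help coverage, the result follows.
\end{proof}

\section{Proof of Theorems \ref{t:norm} and \ref{t:class}}\label{s:class}

We have $Lh(s(z))=tf_0\lambda_d(\bB(o,r)\cap\{\xi_d\ge-\rho(z)\})$. For fixed $t$ and $z$, the derivative of this expression in $L$ is $\theta(s(z))$. Write $w_L,s_L$ to show the dependence on $L$. As $L\to\infty$, we obtain
\begin{equation}\label{e:lin}
w_{L+x}(z)=(1+o(1))\,w_L(z)\,e^{-\theta(s_L(z))x},
\end{equation}
uniformly in $t$, $z$ and bounded $x$.

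\begin{proof}[Proof of Theorem \ref{t:norm}]
Since $B$ is infinite, we can choose $L_n\le\log n$ tending to infinity so slowly that, for large $n$, $B$ has an $r(n,\log n)$-separated subset with at least $p(L_n)^{-2}$ points. By \eqref{e:lower}, $\Lambda_n(L_n,B)\to\infty$, so $b_n\to\infty$. For $\frac52\log n\le L\le3\log n$ we have $\Lambda_n(L,B)\le C\eps^{-d}p(L/2)=o(1)$. So $b_n\le\frac52\log n$ eventually.

Let $(x_n)$ be bounded. Apply Proposition \ref{p:main} with $(t,L)=(n,b_n+x_n)$ and $(t',L')=(n,b_n)$. With Theorem \ref{t:all} and \eqref{e:lin}, this gives
\begin{equation}\label{e:both}
\begin{split}
\Pr[T_n\le b_n+x_n]&=e^{-\Lambda_n(b_n+x_n,B)}+o(1)\\
&=\exp\Big(-\Lambda_n(b_n,B)\int e^{-\vartheta x_n}\pi_n(d\vartheta)\Big)+o(1).
\end{split}
\end{equation}
By the definition of $b_n$, there is a sequence $x_n\to0$ with $\Lambda_n(b_n+x_n,B)\ge1$, and another with $\Lambda_n(b_n+x_n,B)<1$. So \eqref{e:both} forces $\Lambda_n(b_n,B)\to1$. This gives \eqref{e:norm} locally uniformly in $x$, and hence uniformly, because the laws $H_\pi$ form a tight family.

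By \eqref{e:norm}, $H_{\pi_n}(T_n-b_n)$ converges in law to the uniform distribution on $(0,1)$. By \eqref{e:both} and tightness, it differs from $e^{-\Lambda_n(T_n,B)}$ by a quantity tending to zero in probability. This proves \eqref{e:gumbel}. Replacing $n$ by $t\in[n,n+1)$ changes $w$ by a factor $1+o(1)$, so Proposition \ref{p:main} also gives \eqref{e:both} for $T'_t$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}(a)]
For $\delta\in[0,\infty]$, let $\cN(\delta,r)$ be the largest size of an $r$-separated subset of $\{x\in B:\rho(x)\le\delta\}$. Define
\[
\ell(r):=\sup_{\delta}\frac{\log\cN(\delta,r)}{h(\delta/r)}.
\]
Then $\ell(r)\to\infty$ as $r\downarrow0$. For small $r$ and $r\le r_1\le4r$, we have $\cN(\delta,r_1)\le\cN(\delta,r)\le C\cN(\delta,r_1)$. Since $h$ is nondecreasing with values in $[\frac12,1]$, it follows that
\begin{equation}\label{e:ell}
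\ell(r_1)/2\le\ell(r)\le\ell(r_1)+C.
\end{equation}

Take $(t,L)=(n,b_n)$, so that $\Lambda_n(L,B)\to1$. By \eqref{e:lower}, $\cN(\delta,r)e^{-Lh(\delta/r)}\le C$ for all $\delta$. Hence $\ell(r)\le L+C$.

For a bound the other way, let $\nu_n$ be the image of $\pi_n$ under $\theta^{-1}$. Given $s\in[0,1]$, put $\delta:=(s+1/L)r$ if $s+1/L<1$, and $\delta:=\infty$ otherwise. Suppose $s(z)\in[s-1/L,s]$ and $J(z,B)>0$. By \eqref{e:cone} and Lemma \ref{l:flat}(b), some $y\in B\cap B(z,r)$ has $s(y)\le s+1/L$, and so $\rho(y)\le\delta$. All such $z$ therefore lie in $\cN(\delta,r)$ balls of radius $2r$, and they satisfy $h(s(z))\ge h(\delta/r)-C/L$. Thus
\[
\nu_n([s-1/L,s])\le CL^{d+k-1}\cN(\delta,r)e^{-Lh(\delta/r)}.
\]
Fix $\tau\in(0,\frac12)$. If a closed interval $I\subset[0,1]$ has $\nu_n(I)\ge\tau$, then the left side is at least $\tau/(L+1)$ for some $s\in I$. The corresponding $\delta$ satisfies
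\begin{equation}\label{e:many}
\log\cN(\delta,r)\ge Lh(\delta/r)-O(\log L).
\end{equation}
Taking $I=[0,1]$ shows that $\ell(r)\sim L$.

Put $\ell_j:=\ell(2^{-j})$, and define $j=j(n)$ by $2^{-j}\le r<2^{1-j}$. Suppose $\nu_n([\tau,1-\tau])\ge\tau$. Then for large $n$, \eqref{e:many} holds with $\tau\le\delta/r<1$. Since $2r<2^{2-j}\le4r$, we have
\[
\ell_{j-2}\ge\frac{\log\cN(\delta,r)-C}{h(\delta/(2r))}\ge(1-o(1))L\min_{\tau\le s\le1}\frac{h(s)}{h(s/2)}.
\]
The minimum exceeds $1$, whereas $\ell_j\le\ell(r)+C\le L+C$. So there is $c_\tau>0$ such that, for all large $n$ of this kind, $\log(\ell_j/\ell_{j-2})\le-c_\tau$. Call an integer $j$ {\em bad} if it satisfies this inequality.

By \eqref{e:ell}, $\limsup_j\log(\ell_j/\ell_{j-2})\le0$. The partial sums of $\log(\ell_j/\ell_{j-2})$ telescope, and are bounded below because $\ell_j\to\infty$. Therefore only $o(m)$ of the integers $j\le m$ are bad.

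Next, $n=L/(f_0\omega_dr^d)\asymp2^{dj(n)}\ell_{j(n)}$. So the sum of $1/n$ over all $n$ with a given value of $j(n)$ is bounded, and $j(n)=O(\log n)$. It follows that
\[
\sum_{n\le N}n^{-1}\one\{\nu_n([\tau,1-\tau])\ge\tau\}=o(\log N).
\]
Since $\tau$ is arbitrary and $\theta$ is a homeomorphism, \eqref{e:logav} follows.

By \eqref{e:logav}, some subsequence of $(\pi_n)$ converges weakly to a measure carried by $\{\frac12,1\}$. Along it, $T_n-b_n$ converges in law to some $H^{(a)}$. The convergence of types theorem gives the assertion about $T_n$. For $R_{n,k}$, note that $T_n-b_n$ is tight and $b_n\to\infty$, so
\begin{equation}\label{e:delta}
d\,b_n\Big(\frac{R_{n,k}}{r(n,b_n)}-1\Big)-(T_n-b_n)\to0\quad\text{in probability}.
\end{equation}
The same argument therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}(b) and (c)]
We use two facts, valid when $L\to\infty$ and $L=O(\log n)$. First, by Lemma \ref{l:small}, a finite set $N$ satisfies $\Lambda_n(L,N)\le(1+o(1))\sum_{y\in N}w(y)$, with equality if $N$ is $2r$-separated. Second, since $1/n\le\eps$, Lemma \ref{l:decay} gives $\Lambda_n(L,B(x,1/n))\le Cp(L/2)$. Fix $x_0\in\partial A$ and $x_1\in A\setminus\partial A$.

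(b) Let $L_m:=\log m$. Starting from a large $m$, choose recursively finite sets $N_m\supset N_{m-1}$ and integers $n_m>\max(n_{m-1},m)$ as follows.
\begin{itemize}
\item $N_m$ consists of $\lceil(1-a)/p(L_m/2)\rceil$ points of $\partial A$ and $\lceil a/p(L_m)\rceil$ points of depth at least $\rho(x_1)/2$.
\item $N_m\setminus N_{m-1}$ lies within distance $1/n_{m-1}$ of $\{x_0,x_1\}$.
\item $n_m$ is so large that $N_m$ is $2r(n,3\log n)$-separated for all $n\ge n_m$.
\end{itemize}
The set $B:=\{x_0,x_1\}\cup\bigcup_mN_m$ is closed and infinite. For $n_m\le n<n_{m+1}$,
\[
N_m\subset B\subset N_{m+1}\cup B(x_0,1/n)\cup B(x_1,1/n).
\]
Since $L_{m+1}-L_m\to0$, the two facts give $\Lambda_n(L_m+x,B)\to ae^{-x}+(1-a)e^{-x/2}$. By Theorem \ref{t:all}, $T_n-L_m$ converges in law to $H^{(a)}$. Since $\Pr[T_n\le b_n]\to e^{-1}=H^{(a)}(0)$, we have $b_n-L_m\to0$.

(c) Choose probability measures $\pi^{(m)}$ on $[\frac12,1]$, with masses $a_{m,l}$ at finitely many points $\theta(s_{m,l})$, $1\le l\le l_m$, so that every probability measure on $[\frac12,1]$ is a subsequential weak limit of them. Let $N_0=\emptyset$ and $n_0=1$. At stage $m$, choose $L_m\ge m$ with
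\[
(1+l_m+\#N_{m-1})\,p(L_m/2)\le1/m .
\]
Then choose $n_m>\max(n_{m-1},e^{L_m})$, and put $r_m:=r(n_m,L_m)$. If $n_m$ is large enough, $B(x_0,1/n_{m-1})$ contains a $3r_m$-separated set made up of $\lceil a_{m,l}/p(L_mh(s_{m,l}))\rceil$ points of depth $s_{m,l}r_m$, for each $l$. Indeed, the number of points does not depend on $n_m$, and we can place them near that many distinct points of $\partial A$. Add this set to $N_{m-1}$ to form $N_m$.

Let $B:=\{x_0\}\cup\bigcup_mN_m$. Then $B$ is closed and $B\setminus N_m\subset B(x_0,1/n_m)$. By the two facts and \eqref{e:lin},
\[
\Lambda_{n_m}(L_m+x,B)=\int e^{-\vartheta x}\pi^{(m)}(d\vartheta)+o(1),\qquad x\in\R.
\]
As in (b), $b_{n_m}-L_m\to0$, and so every $H_\pi$ is a subsequential limit law of $T_n-b_n$. Since $H^{(1)}$ and $H^{(1/2)}$ are not affine images of each other, the last assertion follows from the convergence of types theorem and \eqref{e:delta}.
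\end{proof}

\section{Proof of Theorems \ref{t:PY}, \ref{t:crit} and \ref{t:touch}}\label{s:explicit}

Fix $B$, and let $t=n$ and $L\asymp\log n$. Write $\Lambda_n(L,B)=\Lint+\Lbdy$, where the two terms are the integrals in \eqref{e:Lam} over $\{\rho\ge r\}$ and $\{\rho<r\}$ respectively. On $\{\rho\ge r\}$ we have $w=p(L)$ and
\[
q(1)\one\{z\in B\}\le J(z,B)\le q(1)\one\{\dist(z,B)\le r\}.
\]
Since $B$ is closed, this gives
\begin{equation}\label{e:int}
\Lint=(q(1)v(B)+o(1))\,\eps^{-d}p(L).
\end{equation}
Also $\eps^{-1}=(nf_0)^{1/d}(L/\omega_d)^{1-1/d}$. So for $\alpha>0$ and $\vartheta\in\{\frac12,1\}$,
\begin{equation}\label{e:calc}
\eps^{-\alpha}(\log(1/\eps))^\beta p(\vartheta L)\sim\gamma(\alpha,\beta,\vartheta)\,e^{a_n(\alpha,\beta)-\vartheta L}\qquad\text{if }\vartheta L\sim\frac\alpha d\log n .
\end{equation}
If instead $\liminf\vartheta L/\log n>\alpha/d\ge0$, the left side tends to zero. By Lemma \ref{l:q}, $q(1)\gamma(d,0,1)=c_d/(k-1)!$.

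For the boundary term, define $Y$ by $\Lbdy=\eps^{-d}p(L/2)\,Y$. Its truncated version is
\[
Y_M(\eps):=\sum_i\int_{\{\rho_i\le M\eps\}}\psi_i(z)\,e^{-\omega_{d-1}\rho_i(z)/\eps}\,Q_0\big(\bB(o,M)\cap\eps^{-1}\phi_{i,z}(B)\big)\,v(dz).
\]

\begin{lemm}[The boundary term]\label{l:bdy}
We have $Y\ge c\Phi(\eps)$. Let $\varphi(\delta):=\delta^{d-\alpha}(\log(1/\delta))^\beta$, with $\alpha<d$ and $\beta\in\R$. If $\Phi=o(\varphi)$ at zero, then $Y=o(\varphi(\eps))$. If $\Phi=O(\varphi)$ at zero, then $Y=O(\varphi(\eps))$ and
\begin{equation}\label{e:trunc}
\lim_{M\to\infty}\limsup_{n\to\infty}|Y-Y_M(\eps)|/\varphi(\eps)=0 .
\end{equation}
\end{lemm}

\begin{proof}
A maximal $\eps$-separated subset $N$ of $B\cap\{\rho\le2\eps\}$ has at least $c\eps^{-d}\Phi(\eps)$ points, and $w\ge cp(L/2)$ on $N$. The integral in \eqref{e:lower} is over part of $\{\rho<r\}$. This gives the lower bound.

Take $x_j$ and $D_j$ as in the proof of Proposition \ref{p:main}. Only those $j$ with $\rho(x_j)\le3r$ contribute to $\Lbdy$. By concavity $h(s)\ge(1+s)/2$ on $[0,1]$, so for these $j$ Lemma \ref{l:decay} gives
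\begin{equation}\label{e:bd}
w(z)J(z,D_j)\le Cp(L/2)\,e^{-c(\rho(x_j)+\dist(z,x_j))/\eps}.
\end{equation}
The balls $B(x_j,\eps/2)$ are disjoint, so at most $C\eps^{-d}\Phi(m\eps)$ of the $x_j$ have depth at most $(m-1)\eps$. Summing and integrating \eqref{e:bd}, we get
\[
Y\le C\,\Xi,\qquad\text{where }\Xi:=\sum_{m\ge1}e^{-c_1m}\Phi(m\eps)
\]
for a small enough constant $c_1>0$. For $m\le\eps^{-1/2}$ we have $\varphi(m\eps)\le Cm^{d-\alpha}\varphi(\eps)$, and the other terms of $\Xi$ add up to $o(\varphi(\eps))$. So $\Xi$ is $o(\varphi(\eps))$ or $O(\varphi(\eps))$ under the respective hypotheses.

Now, in the $i$th term of $Y$, discard the points with $\rho_i(z)>M\eps$, and intersect the rescaled target with $\bB(o,M)$. This affects only pairs $(z,j)$ with $\rho(x_j)+\dist(z,x_j)\ge(M/2-1)\eps$. By \eqref{e:bd}, it changes $Y$ by at most $Ce^{-cM}\Xi$. The points $z$ that still contribute occupy a volume of at most $\Phi(2M\eps)$. Uniformly over them, $w(z)/p(L/2)=e^{-\omega_{d-1}\rho_i(z)/\eps}+o(1)$ by \eqref{e:w}, and $Q_{s(z)}$ can be replaced by $Q_0$ with error $o(1)$ by \eqref{e:conts}. This proves \eqref{e:trunc}.
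\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PY}]
We have $\Phi(\delta)=O(\delta)$, so \eqref{e:trunc} holds with $\varphi(\delta)=\delta$. In the $i$th term of $Y_M(\eps)$ substitute $\phi_i(z)=(y,\eps a)$, where $y\in\R^{d-1}$ and $a>0$. Put $z_0:=\phi_i^{-1}(y,0)$ and $\varsigma:=S_i(z_0)_{dd}$. For fixed $(y,a)$ we have $\rho_i(z)/\eps\to\varsigma a$. Also
\[
v(dz)=\eps\det S_i(z)\,dy\,da,\qquad\tilde v(dz_0)=\varsigma^{-1}\det S_i(z_0)\,dy .
\]

If $z_0\notin B$, the integrand is eventually zero. Suppose instead that $y$ is a Lebesgue density point of $\phi_i(B\cap\partial A)\subset\R^{d-1}$, and that $\varsigma a<M$. The map $\eps^{-1}\phi_{i,z}$ sends the point with coordinates $(y+\eps y_1,0)$ to $S_i(z)(y_1,-a)$. For $\bQ_0$-almost every $K$, the point $-\varsigma ae_d$ is interior to $K\cap\bB(o,M)$. So there is a fixed ball of values of $y_1$ that is mapped into $K\cap\bB(o,M)$ for all small $\eps$. By the density property, for small $\eps$ one of these values corresponds to a point of $B$. Hence the factor $Q_0(\cdots)$ tends to $q(0)$.

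By bounded convergence,
\[
Y_M(\eps)/\eps\to q(0)\,\tilde v(B\cap\partial A)\int_0^Me^{-\omega_{d-1}a}\,da .
\]
By \eqref{e:trunc} and Lemma \ref{l:q}, $\Lbdy=(4^{1-d}\omega_{d-1}^d\tilde v(B\cap\partial A)+o(1))\,\eps^{1-d}p(L/2)$.

Take $L=2a_n(d-1,0)+2\zeta$, which is the level in the statement. By \eqref{e:calc}, $\Lbdy\to c_{d,k}\tilde v(B\cap\partial A)e^{-\zeta}$. If $d\ge3$ then $L/\log n\to2-2/d>1$, so $\Lint\to0$. If $d=2$ then $L=a_n(2,0)+(k-1)\log\log n+2\zeta$, so $\Lint\to\one_{\{k=1\}}v(B)e^{-2\zeta}$ by \eqref{e:int} and \eqref{e:calc}. Nothing here requires $n$ to be an integer, and Theorem \ref{t:all} gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Take $L=a_n(d,0)+x$. By \eqref{e:int} and \eqref{e:calc}, $\Lint\to c_dv(B)e^{-x}/(k-1)!$. By Theorem \ref{t:all}, the stated limit therefore holds if and only if $\Lbdy\to0$.

Let $\varphi(\delta):=\delta^{d/2}(\log(1/\delta))^{(1-k)/2}$. Since $p(L)\asymp\eps^d$ and $p(L/2)^2\asymp L^{k-1}p(L)$, we have $\Lbdy\asymp Y/\varphi(\eps)$. If $\Phi=o(\varphi)$, this tends to zero by Lemma \ref{l:bdy}. Conversely, if it tends to zero, the same lemma gives $\Phi(\eps)=o(\varphi(\eps))$ along the sequence $\eps=\eps_n$. Since $\Phi$ is monotone and $\eps_{n+1}/\eps_n\to1$, it follows that $\Phi=o(\varphi)$.
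\end{proof}

\begin{proof}[Proof of Theorem \ref{t:touch}]
Let $\varphi(\delta):=\delta^{d-\alpha}(\log(1/\delta))^\beta$. In both cases we shall find $A_0,A_1\in(0,\infty)$ such that
\begin{equation}\label{e:two}
\Lambda_n(L,B)\sim A_1\eps^{-j}p(L)+A_0\,\eps^{-\alpha}(\log(1/\eps))^\beta p(L/2).
\end{equation}
This suffices. Indeed, take $L=\max(a_n(j,0),2a_n(\alpha,\beta))+x$. When $2\alpha=j$, note that
\[
2a_n(\alpha,\beta)-a_n(j,0)=(2\beta+k-1)\log\log n .
\]
Then \eqref{e:calc}, the sentence following it and Theorem \ref{t:all} give \eqref{e:three}, with $C_1=A_1\gamma(j,0,1)$ and $C_0=A_0\gamma(\alpha,\beta,\frac12)$. (If $\alpha=0$, then $C_0$ does not appear.)

\medskip
(a) By \eqref{e:int} we can take $A_1=q(1)v(B)$, which is positive. As $\delta\downarrow0$, the set whose volume is $\Phi(\delta)$ shrinks to $B\cap\partial A$. At these points the local functions $g\ge0$ vanish, and hence so do their gradients. By compactness, $g$ has Lipschitz constant $o(1)$ within distance $O(\delta)$ of that set. Translating a point of the set by $C\delta e_d$ in a chart takes it into $B\cap\{\rho\le C'\delta\}$. So $\Phi(\delta)\le C\Psi(C'\delta)=O(\varphi(\delta))$, and \eqref{e:trunc} applies.

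Consider the factor $Q_0(\cdots)$ in $Y_M(\eps)$. If $z\in B$, it equals $q(0)$. If $z\notin B$ and the factor is nonzero, then $z$ lies strictly below the graph of $g$. Hence
\[
\bB(o,M)\cap\eps^{-1}\phi_{i,z}(B)\subset\{\xi:\xi_d>-\tau_n\|\xi\|\},
\]
where $\tau_n\to0$ does not depend on $z$. By \eqref{e:cone}, the factor is then at most $\bQ_0\{K:\tau(K)<\tau_n\}=o(1)$. The points $z\notin B$ thus contribute $o(\Phi(2M\eps))$.

On the domain of integration $\rho_i\sim\rho$, by Lemma \ref{l:flat}(b). Also $\Psi(a\eps)/\varphi(\eps)\to\mu a^{d-\alpha}$ for each $a>0$. Therefore
\[
Y_M(\eps)/\varphi(\eps)\to q(0)\mu\int_0^Me^{-\omega_{d-1}a}(d-\alpha)a^{d-\alpha-1}\,da .
\]
Letting $M\to\infty$ gives \eqref{e:two} with $A_0=q(0)\mu\,\Gamma(d-\alpha+1)\omega_{d-1}^{\alpha-d}$. Lemma \ref{l:q} yields the stated constants.

\medskip
(b) We use three facts from subanalytic geometry.
\begin{itemize}
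\item If $F(\eps,y)$ is globally subanalytic and is integrable in $y$ for each $\eps$, then $\int F(\eps,y)\,dy$ is a polynomial in globally subanalytic functions of $\eps$ and logarithms of positive such functions \cite{CLR}, \cite[Theorem 1.3]{CM}.
\item A globally subanalytic function of one variable is given near $0+$ by a convergent Puiseux series \cite{vdD}.
\item A compact subanalytic set of dimension $j$ is the image of a compact $j$-dimensional analytic manifold under an analytic map \cite[Theorem 0.1]{BM}.
\end{itemize}
By the first two facts, such an integral either vanishes for small $\eps$, or is asymptotic to a constant times a rational power of $\eps$ times a nonnegative integer power of $\log(1/\eps)$. In particular, if its ratio to a product of such powers is bounded, then that ratio converges. By the third fact, and since $B$ contains a $j$-dimensional submanifold, a maximal $\eps$-separated subset of $B$ has $\asymp\eps^{-j}$ points.

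We are free to choose the atlas. Take the restrictions of analytic charts to relatively compact balls or half-balls, and obtain $(\psi_i)$ by normalizing semialgebraic bump functions in these charts. In each chart, $\psi_i$, $S_i$, $\rho_i$, $B$ and the density of $v$ are then globally subanalytic. So the above applies, for compact semialgebraic $P\subset\R^d$ and $a\in(0,\infty]$, to
\[
V_{P,a}(\eps):=\sum_i\int\psi_i(z)\,\one\{\rho_i(z)\le a\eps,\ \eps P\cap\phi_{i,z}(B)\ne\emptyset\}\,v(dz).
\]
For small $\eps$ we have $\Phi(\eps/2)\le V_{\bB(o,1),1}(\eps)\le\Phi(2\eps)$ and $c\eps^d\le\Phi(\eps)\le C\eps$. This proves that $\Phi\asymp\varphi$ for some $\alpha,\beta$ as in the statement.

For the boundary term, observe that $K\cap\bB(o,M)$ is semialgebraic, and that
\[
Y_M(\eps)=\iint_0^\infty V_{K\cap\bB(o,M),\,a\wedge M}(\eps)\;\omega_{d-1}e^{-\omega_{d-1}a}\,da\;\bQ_0(dK).
\]
Each function $V$ here is at most $\Phi(2M\eps)$. So its ratio to $\varphi(\eps)$ is uniformly bounded, and hence converges. By bounded convergence, $Y_M(\eps)/\varphi(\eps)$ converges for each $M$. By Lemma \ref{l:bdy}, $Y/\varphi(\eps)$ converges to some $A_0\in(0,\infty)$.

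For the interior term, put
\[
\tilde Y:=\sum_i\int_A\psi_i(z)\,Q_1\big(\eps^{-1}\phi_{i,z}(B\cap B(z,r))\big)\,v(dz).
\]
Since $\Phi(r)\le CL^d\Phi(\eps)$, we have
\[
0\le\eps^{-d}p(L)\tilde Y-\Lint\le C\eps^{-d}p(L)\Phi(r)=o(\Lbdy).
\]
By \eqref{e:Qtail}, $Q_1(\bB(\xi,2))\le Ce^{-c\|\xi\|}$. As $B$ is covered by $O(\eps^{-j})$ balls of radius $\eps$, it follows that
\[
0\le\tilde Y-\int V_{K\cap\bB(o,M),\infty}(\eps)\,\bQ_1(dK)\le Ce^{-cM}\eps^{d-j}.
\]
The integrand is at most $C_M\eps^{d-j}$. So, as before, $\tilde Y/\eps^{d-j}$ converges to some finite $A_1$.

It remains to check that $A_1>0$. For almost every $K$, the set $P:=K\cap\bB(o,1)$ has nonempty interior and lies in $\{\xi_d\le0\}$. Given $x\in B$, choose $i$ with $\psi_i(x)\ge c$. The points $z$ with $-\phi_{i,x}(z)/\eps$ in a fixed closed ball interior to $P$ belong to $A$, and satisfy $\phi_{i,z}(x)\in\eps P$ for small $\eps$. Thus $B(x,2\eps)$ contributes at least $c_P\eps^d$ to $V_{P,\infty}(\eps)$. Summing over a maximal $\eps$-separated subset of $B$ and using bounded overlap gives $\liminf V_{P,\infty}(\eps)/\eps^{d-j}>0$. So $A_1>0$ by Fatou's lemma, and \eqref{e:two} holds.
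\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} Aldous, D. (1989). {\em Probability Approximations via the Poisson Clumping Heuristic.} Springer, New York.

\bibitem{AGG} Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. {\em Ann. Probab.} {\bf 17}, 9--25.

\bibitem{Belius} Belius, D. (2012). Cover levels and random interlacements. {\em Ann. Appl. Probab.} {\bf 22}, 522--540.

\bibitem{BM} Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. {\em Publ. Math. IH\'ES} {\bf 67}, 5--42.

\bibitem{BrM} Broman, E. I. and Mussini, F. (2017). Random cover times using the Poisson cylinder process. arXiv:1709.04378.

\bibitem{CMP} Calka, P., Michel, J. and Paroux, K. (2008). Refined convergence for the Boolean model. arXiv:0804.3088.

\bibitem{CM} Cluckers, R. and Miller, D. J. (2011). Stability under integration of sums of products of real globally subanalytic functions and their logarithms. {\em Duke Math. J.} {\bf 156}, 311--348.

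\bibitem{CLR} Comte, G., Lion, J.-M. and Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques. {\em Illinois J. Math.} {\bf 44}, 884--888.

\bibitem{vdD} van den Dries, L. (1986). A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. {\em Bull. Amer. Math. Soc.} {\bf 15}, 189--193.

\bibitem{Hall} Hall, P. (1985). Distribution of size, structure and number of vacant regions in a high-intensity mosaic. {\em Z. Wahrsch. Verw. Gebiete} {\bf 70}, 237--261.

\bibitem{Janson} Janson, S. (1986). Random coverings in several dimensions. {\em Acta Math.} {\bf 156}, 83--118.

\bibitem{LP} Last, G. and Penrose, M. (2018). {\em Lectures on the Poisson Process.} Cambridge University Press.

\bibitem{P23} Penrose, M. D. (2023). Random Euclidean coverage from within. {\em Probab. Theory Related Fields} {\bf 185}, 747--814.

\bibitem{P26} Penrose, M. D. (2026). Record times for coverage thresholds and maximal spacings. arXiv:2608.19104.

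\bibitem{PH} Penrose, M. D. and Higgs, F. (2024). Random coverage from within with variable radii, and Johnson--Mehl cover times. arXiv:2405.17687.

\bibitem{PYrate} Penrose, M. D. and Yang, X. (2024). On the rate of convergence in the Hall--Janson coverage theorem. arXiv:2405.16461.

\bibitem{PY} Penrose, M. D. and Yang, X. (2025). Random coverage of a manifold with boundary. arXiv:2509.19278.

\bibitem{Pickands} Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. {\em Trans. Amer. Math. Soc.} {\bf 145}, 51--73.

\bibitem{Sch} Schneider, R. (2014). {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd edition. Cambridge University Press.

\end{thebibliography}
\end{document}
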